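# Scattering and blow-up at the solitary wave threshold for the generalized higher-order Boussinesq equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the sixth-order Boussinesq equation with a sufficiently large power nonlinearity, we prove that the ground state solitary waves of every speed give the sharp threshold for scattering in the energy space. No symmetry or decay of the data is assumed. Away from the limiting speed, we also classify all solutions at and slightly above the threshold.

## 1. Introduction

This paper concerns the long-time behavior of large solutions of the generalized sixth-order Boussinesq equation [3, 5, 6]
$$u_{tt}=u_{xx}+\beta u_{xxxx}+u_{xxxxxx}-(f(u))_{xx},\qquad f(u)=|u|^{p-1}u,\tag{1.1}$$
on the line, where $\beta<2$. Its classical counterpart is the "good" Boussinesq equation
$$u_{tt}=u_{xx}-u_{xxxx}-(f(u))_{xx}.\tag{1.2}$$

The stable and unstable solitary waves of (1.2) were identified by Bona and Sachs [1] and Liu [12]. Blow-up near some of the unstable waves was proved in [13, 14], and small data scattering is treated in [2]. For $p\ge7$, Li, Wang and Zhang [11] showed that *even* solutions with energy at most slightly above that of the standing wave scatter, blow up, or are trapped near that wave. For general data they proved scattering up to a fraction of this energy, and they left the sharp threshold open. Li and Wang [10] removed the symmetry assumption for data close to the standing wave.

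The obstacle for general data is the absence of Galilean or Lorentz invariance. In the method of Kenig and Merle [8] a minimal non-scattering solution may travel, and the virial identity then has no sign. In higher dimensions one can use a virial identity orthogonal to the momentum [16, 7], but on the line there is no such direction.

We work with (1.1) in the form
$$u_t=v_x,\qquad v_t=(u+\beta u_{xx}+u_{xxxx}-f(u))_x,\tag{1.3}$$
which conserves
$$E(u,v)=\int_{\mathbb R}\tfrac12(u_{xx}^2-\beta u_x^2+u^2+v^2)-\tfrac1{p+1}|u|^{p+1}\,dx,\qquad Q(u,v)=\int_{\mathbb R}uv\,dx.$$
Solitary waves are solutions $\vec\varphi(x-ct)$ with $\vec\varphi=(\varphi,-c\varphi)$ and
$$\varphi''''+\beta\varphi''+(1-c^2)\varphi=f(\varphi).\tag{1.4}$$
They are critical points of the action $L=E+cQ$. Ground states exist for $|c|<c_*=\sqrt{1-\beta_+^2/4}$, where $\beta_+=\max\{\beta,0\}$, and we denote their action by $d(c)$.

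Esfahani and Levandosky [6] related the stability of ground states to the sign of $d''(c)$. Their computations indicate that no stable ground state remains when $p\ge12$ [6, Observation 6.1]. Their instability theorem does not say what becomes of a perturbed wave. Conditions for global existence and for blow-up appear in [5].

Our goal is to determine the fate of these perturbations, and more generally of all solutions with action up to $d(c)$ or slightly beyond. To our knowledge, no sharp scattering threshold for general data was known for (1.1) or (1.2) on the line, for any power.

The method rests on one observation. In the potential well, the gradient of $L$ at a point makes an angle $O(p^{-1/2})$ with the point itself, even arbitrarily near the ground states. After a change of time depending on the solution, the whole well therefore becomes a small data regime. The closest idea we know is in [11], where the part of the nonlinearity parallel to the solution is cancelled by normalizing a Morawetz functional. The classifications at and above the threshold are modeled on those of Duyckaerts and Merle [4] and Nakanishi and Schlag [15] for other equations.

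The sections are arranged as follows. Section 2 recalls the ground states and proves the angle estimate, Theorem 2.2. Section 3 contains the main result, Theorem 3.1. It gives an absolute constant $p_0$ such that for $p\ge p_0$, all $\beta<2$ and all $|c|<c_*$, a solution with $L<d(c)$ scatters if and only if it starts in the well. At $L=d(c)$, the only other possibility in the well is convergence to a ground state. In particular every ground state is unstable, which proves the numerical observation above with $p_0$ in place of $12$. In Section 4 we prove blow-up outside the well when $c^2\le\frac{p-1}{p+95}c_*^2$. In Section 5 we show, in Theorem 5.1, that solutions slightly above the threshold scatter, blow up, or are trapped near the ground states.

Some restriction on $p$ is necessary, since stable ground states exist for $\beta=0$ and $p<9$ [6, Corollary 5.2]. Our $p_0$ is computable but very large, and we do not reach the range $p\ge12$ suggested by the numerics.

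## Notations

We write $\mathscr X=H^2(\mathbb R)\times L^2(\mathbb R)$. The $L^q$ norm is $\|\cdot\|_q$ and the $L^2$ pairing is $\langle\cdot,\cdot\rangle$. The Fourier transform is $\hat u(\xi)=\int e^{-ix\xi}u\,dx$, and a multiplier is denoted by its symbol. The linear group of (1.3) is $S(t)$.

The notation $a\lesssim b$ means that $a\le kb$ for an **absolute** constant $k$. Constants denoted by $C$ may depend on $p$, $\beta$ and $c$, but not on the solution.

## 2. Ground States and the Potential Well

Let $p\ge3$, $\beta<2$ and $|c|<c_*$. Define
$$M=\partial_x^4+\beta\partial_x^2+1-c^2,\qquad I(u)=\langle Mu,u\rangle,\qquad K(u)=\int_{\mathbb R}|u|^{p+1}dx.$$
The symbol of $M$ has minimum $\gamma=c_*^2-c^2\in(0,1]$, and $I^{1/2}$ is an equivalent norm on $H^2$. Let $R>0$ be the largest constant for which
$$K(u)\le R^{1-p}I(u)^{(p+1)/2},\qquad u\in H^2.\tag{2.1}$$
The ground states and their action are
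$$\mathscr G=\{\varphi\in H^2: I(\varphi)=K(\varphi)=R^2\},\qquad d=d(c)=\frac{p-1}{2(p+1)}R^2.$$
We set $\vec{\mathscr G}=\{(\varphi,-c\varphi):\varphi\in\mathscr G\}$. We use the following facts from [6, Theorems 2.1 and 3.1].

**Theorem 2.1.** *(i) The set $\mathscr G$ is nonempty and its elements solve (1.4). If $I(u_n)\to R^2$ and $K(u_n)\to R^2$, then a subsequence converges in $H^2$, after translations, to an element of $\mathscr G$.*

*(ii) Each $\vec u_0\in\mathscr X$ generates a unique maximal solution $\vec u\in C((t_-,t_+);\mathscr X)$ of (1.3), and $E$ and $Q$ are conserved. If $t_+<\infty$, then $\|\vec u(t)\|_{\mathscr X}\to\infty$ as $t\to t_+$.*

A solution *scatters* forward if $t_+=\infty$ and $\|\vec u(t)-S(t)\vec u_\infty\|_{\mathscr X}\to0$ for some $\vec u_\infty\in\mathscr X$. The map $\vec u(x,t)\mapsto\vec u(-x,-t)$ preserves (1.3) and $L$, while $(u,v)(x,t)\mapsto(u,-v)(-x,t)$ preserves (1.3) and changes the sign of $Q$. So in all proofs we consider only forward time and $c\ge0$.

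We pass to the moving frame by setting $\vec w(x,t)=(u,v+cu)(x+ct,t)$, and we call the components of $\vec w$ simply $u$ and $h$. Then
$$u_t=h_x,\qquad h_t=(Mu+2ch-f(u))_x,\tag{2.2}$$
and the ground states become the equilibria $(\varphi,0)$. Give $\mathscr X$ the Hilbert norm $\|\vec w\|^2=I(u)+\|h\|_2^2$. For $\vec w\ne0$ put
$$\mu=\frac{K(u)}{\|\vec w\|^2},\qquad z=\gamma^{-1/(p-1)}\|u\|_\infty .$$
The action and the Nehari functional $P$ are
$$L=\tfrac12\|\vec w\|^2-\tfrac1{p+1}K(u),\qquad P=\|\vec w\|^2-K(u)=(1-\mu)\|\vec w\|^2.\tag{2.3}$$
In the original variables, $P=I(u)-K(u)+\|v+cu\|_2^2$. The *potential well* is the set where $L\le d$ and $P\ge0$. By (2.1) and the inequality $\gamma\|u\|_2^2\le I(u)$,
$$\mu\le(\|\vec w\|/R)^{p-1},\qquad \mu\le z^{p-1}.\tag{2.4}$$

The gradient of $L$ in this norm is $\nabla L=\vec w-\vec g$, where $\vec g=(M^{-1}f(u),0)$. In particular $\|h\|_2\le\|\nabla L\|$. The system (2.2) reads
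$$\vec w_t=J\nabla L(\vec w),\qquad J(u,h)=\partial_x(h,\,Mu+2ch).\tag{2.5}$$
The operator $J$ is skew-adjoint, and $e^{tJ}$ is the group $S(t)$ written in the new variables. Solutions are $C^1$ in time with values in $H^{-1}\times H^{-3}$. Since $\frac d{dt}K=-(p+1)\langle f(u)_x,h\rangle$, we have
$$\Big|\frac{dK}{dt}\Big|+\Big|\frac{d}{dt}\|\vec w\|^2\Big|\le C\|h\|_2\quad\text{as long as }\|\vec w\|\le3R.\tag{2.6}$$

**Lemma 2.1.** *Suppose $\mu(\vec w_n)\to1$ and $\limsup L(\vec w_n)\le d$. Then $L(\vec w_n)\to d$, both $\|\vec w_n\|^2$ and $K(u_n)$ tend to $R^2$, and the distance from $\vec w_n$ to $\mathscr G\times\{0\}$ tends to zero.*

**Proof.** By (2.4), $\liminf\|\vec w_n\|\ge R$. By (2.3), $\limsup\|\vec w_n\|\le R$. This gives the three limits. Now (2.1) shows that $I(u_n)\to R^2$ and $h_n\to0$, and Theorem 2.1(i) applies. □

Consequently, a solution with $L\le d$ for which $\mu=1$ at some time is a ground state. For every other nonzero solution with $L\le d$, the sign of $1-\mu$ never changes.

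To treat actions slightly above $d$ at the same time, we fix $\kappa\in[0,\frac12]$ and introduce the condition
$$\vec w\neq0,\qquad L(\vec w)\le(1+\kappa^2/p)\,d,\qquad|1-\mu|\ge\kappa.\tag{$H_\kappa$}$$
The next estimate is the basis of all that follows.

**Theorem 2.2.** *Suppose $(H_\kappa)$ holds and $\mu\le\frac32$. Then $\|\vec w\|\le2R$ and*
$$\|\vec g-\mu\vec w\|^2\le\frac{4\mu(1-\mu)^2}{(p+1)(2-\mu)}\|\vec w\|^2.\tag{2.7}$$
*In particular,*
$$\|\nabla L\|\le3|1-\mu|\,\|\vec w\|.\tag{2.8}$$

**Proof.** Set $n=\|\vec w\|^2/R^2$. The bound on $L$ is equivalent to
$$n\Big(1+\frac{2(1-\mu)}{p-1}\Big)\le1+\frac{\kappa^2}p,$$
which gives $n\le4$. Raising it to the power $(p-1)/2\ge1$ and using Bernoulli's inequality, we find
$$n^{(p-1)/2}(2-\mu)\le e^{\kappa^2/2}\le1+\kappa^2.\tag{2.9}$$

If $\mu=0$ then $\vec g=0$ and (2.7) is trivial, so assume $\mu>0$. The inner product of $\vec g$ with $(u_1,h_1)$ is $\langle f(u),u_1\rangle$. Hölder's inequality and (2.1) therefore give
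$$\|\vec g\|\le K^{p/(p+1)}R^{-(p-1)/(p+1)}.\tag{2.10}$$
Also $\mu\vec w$ is the orthogonal projection of $\vec g$ onto $\vec w$. Using $K=\mu nR^2$ and (2.9), we obtain
$$1+\frac{\|\vec g-\mu\vec w\|^2}{\mu^2\|\vec w\|^2}=\frac{\|\vec g\|^2}{\mu^2\|\vec w\|^2}\le\Big(\frac{n^{(p-1)/2}}\mu\Big)^{\frac2{p+1}}\le\Big(1+\frac{(1-\mu)^2+\kappa^2}{\mu(2-\mu)}\Big)^{\frac2{p+1}}.$$
Now (2.7) follows from $(1+x)^{2/(p+1)}\le1+\frac{2x}{p+1}$ and $\kappa\le|1-\mu|$. Finally, (2.8) follows from $\nabla L=(1-\mu)\vec w-(\vec g-\mu\vec w)$. □

The following lemma yields convergence to a single ground state. It does not require uniqueness or nondegeneracy of ground states.

**Lemma 2.2.** *Let $\vec w$ be a nonzero solution on $[0,\infty)$ with $L\le d$ and*
$$\int_0^\infty\big(|1-\mu|+\|\nabla L\|\big)\,dt<\infty.$$
*Then $L=d$, and $\vec w(t)\to(\varphi,0)$ in $\mathscr X$ for some $\varphi\in\mathscr G$.*

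**Proof.** Choose $t_n\to\infty$ with $\mu(t_n)\to1$. By Lemma 2.1, $L=d$, and $K$ and $\|\vec w\|^2$ tend to $R^2$ along $t_n$. Since $\|h\|_2$ is integrable, (2.6) and a continuity argument starting from $t_n$ show that both tend to $R^2$ as $t\to\infty$.

By (2.5), $\vec w_t$ is integrable in $H^{-1}\times H^{-3}$. Hence $\vec w(t)$ has a limit $(\varphi,h_\infty)$ in that space, and converges to it weakly in $\mathscr X$. By interpolation $u(t)\to\varphi$ in $L^2\cap L^\infty$, so $K(\varphi)=R^2$. Then (2.1) gives $I(\varphi)\ge R^2=\lim\|\vec w(t)\|^2$. Thus $\varphi\in\mathscr G$, $h_\infty=0$, and the convergence is strong. □

## 3. Scattering

In this section we show that the ground states form the boundary of the scattering region.

**Theorem 3.1.** *There is an absolute constant $p_0$ with the following property. Let $p\ge p_0$, $\beta<2$ and $|c|<c_*$, and let $\vec u_0\in\mathscr X$ satisfy $L(\vec u_0)\le d(c)$.*

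*If $P(\vec u_0)\ge0$, then the solution of (1.3) is global, and in each time direction one of the following occurs.*

*(i) The solution scatters.*

*(ii) $L(\vec u_0)=d(c)$, and $\vec u(\cdot+ct,t)$ converges in $\mathscr X$ to an element of $\vec{\mathscr G}$.*

*If $P(\vec u_0)<0$, then the solution scatters in neither direction.*

To make $p_0$ independent of $\beta$ and $c$, we need linear estimates at the natural scales of the ground state. Let
$$\vartheta(\xi)=\sqrt{1-\beta\xi^2+\xi^4},\qquad q=\vartheta^2-c_*^2,\qquad \xi_0=\sqrt{\beta_+/2}.$$
Then $M=\gamma+q$. We have $q=(\xi^2-\xi_0^2)^2$ if $\beta>0$, and $q=\xi^4+|\beta|\xi^2$ if $\beta\le0$. Define $\epsilon>0$ by $q(\xi_0+\epsilon)=\gamma$, and set
$$\xi_1=\xi_0+\epsilon,\qquad T=\frac{c_*}{\gamma\xi_1},\qquad\sigma(\xi)=\frac{\big||\xi|-\xi_0\big|}\epsilon .$$
For $N\ge1$ the set $\{\sigma\le N\}$ has measure at most $4N\epsilon$, and
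$$q\le\gamma N^4,\quad|\xi|\le N\xi_1\quad\text{if }\sigma\le N;\qquad\qquad q\ge\gamma\sigma^2/9\quad\text{if }\sigma\ge1.\tag{3.1}$$
This is immediate for $\beta\le0$. For $\beta>0$ it follows from the identity $q/\gamma=\sigma^2(|\xi|+\xi_0)^2/(2\xi_0+\epsilon)^2$. Here one notes that $|\xi|<\xi_0$ and $\sigma\ge1$ together force $\epsilon\le\xi_0$.

**Lemma 3.1.** *We have $R\,(\epsilon/\gamma)^{1/2}\le18\,\gamma^{1/(p-1)}$.*

**Proof.** Let $\psi(x)=\frac{\sin\epsilon x}{\epsilon x}\cos\xi_0x$. Its spectrum lies in $\{\sigma\le1\}$, so $I(\psi)\le2\gamma\|\psi\|_2^2\le2\pi\gamma/\epsilon$. The mean of $\psi^2$ over $|x|\le1/\epsilon$ is at least $\frac38\sin^21>\frac14$. By Jensen's inequality, $K(\psi)\ge\frac2\epsilon4^{-(p+1)/2}$. Then (2.1) gives
$$R^{p-1}\le4\pi\gamma\,(8\pi\gamma/\epsilon)^{(p-1)/2}.$$
The lemma follows because $p\ge3$ and $\sqrt{32}\,\pi<18$. □

**Lemma 3.2.** *Let $N\ge1$ and $0<\delta\le1$. After a set of measure $\lesssim\delta\epsilon$ is removed, $\{\sigma\le N\}$ is a union of at most sixteen intervals on which*
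$$|(\xi\vartheta)''|\gtrsim\frac{\delta^7}{N^{13}\,T\epsilon^2}.$$

**Proof.** By symmetry we may take $\xi\ge0$. The function $\xi(\vartheta-c_*)$ and its derivative vanish at $\xi_0$. Its value at $\xi_1$ is
$$\frac{\xi_1\gamma}{\vartheta(\xi_1)+c_*}\ge\frac1{3T}.$$
By Taylor's theorem, $(\xi\vartheta)''\ge2/(3T\epsilon^2)$ at some point $\xi_2\in[\xi_0,\xi_1]$.

Now $(\xi\vartheta)''=\mathcal P/\vartheta^3$, where $\mathcal P$ is a polynomial of degree seven. Let $\zeta_j$ be its complex roots, and remove the intervals $|\xi-\operatorname{Re}\zeta_j|<\delta\epsilon$. Every remaining $\xi$ satisfies $|\xi-\xi_2|\le2N\epsilon$, and hence $|\xi_2-\zeta_j|\le(3N/\delta)|\xi-\zeta_j|$ for each $j$. Therefore $|\mathcal P(\xi)|\ge(\delta/3N)^7|\mathcal P(\xi_2)|$. Since $c_*^2\le\vartheta^2\le2c_*^2N^4$ on $\{\sigma\le N\}$, the result follows. □

We diagonalize $J$ by setting $u_\pm=\frac{1}{2\vartheta}\big((\vartheta\pm c)u\mp h\big)$. Then
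$$u=u_++u_-,\qquad h=(c-\vartheta)u_++(c+\vartheta)u_-,\qquad\|\vec w\|^2=\sum_\pm\langle M_\pm u_\pm,u_\pm\rangle,\tag{3.2}$$
where $M_\pm=2\vartheta(\vartheta\mp c)$. The operator $J$ acts on $u_\pm$ as the multiplier $i\omega_\pm$, with $\omega_\pm=\xi(c\mp\vartheta)$. Put $\lambda_+=1$ and $\lambda_-=c_*/\sqrt\gamma\ge1$. Since $0\le c<\vartheta$,
$$\gamma\lambda_\pm^2+q\le M_\pm\le4(\gamma\lambda_\pm^2+q).\tag{3.3}$$

A *block* is a choice of a sign and of an integer $k\ge0$. To it we attach the number $N=\lambda_\pm2^k$ and a frequency set $\Delta$. This set is $\{\sigma\le N\}$ if $k=0$, and $\{N/2<\sigma\le N\}$ otherwise. We write $\Pi\vec w=1_\Delta u_\pm$, where $1_\Delta$ acts as a Fourier multiplier. Thus $u$ is the sum of $\Pi\vec w$ over all blocks.

**Lemma 3.3.** *For each block, $|\omega_\pm|\le4N^5/T$ on $\Delta$, and*
$$\|\Pi\vec w\|_2\lesssim\gamma^{-1/2}N^{-1}\|\vec w\|,\qquad\|\Pi\vec w\|_\infty\lesssim(\epsilon/\gamma)^{1/2}N^{-1/2}\|\vec w\|.\tag{3.4}$$
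*If $\hat\phi$ is supported in $\Delta$, then*
$$\|e^{it\omega_\pm}\phi\|_{L^{18}_tL^\infty_x}\lesssim T^{1/18}\epsilon^{1/2}N^{3/2}\|\phi\|_2.\tag{3.5}$$
*Moreover, the first component of $e^{tJ}\vec w$ tends to zero in $L^\infty$ for every $\vec w\in\mathscr X$.*

**Proof.** By (3.1) and (3.3), $\gamma N^2/36\le M_\pm\le8\gamma N^4$ on $\Delta$. The bound on $|\omega_\pm|=|\xi|M_\pm/(2\vartheta)$ follows. So does (3.4), by the Cauchy–Schwarz inequality.

Next set $\delta=(N^{13}T/|t|)^{1/9}$. If $\delta\le1$, we apply van der Corput's lemma [17] on the intervals of Lemma 3.2. This gives
$$\Big|\int_\Delta e^{i(x\xi+t\omega_\pm)}d\xi\Big|\lesssim\delta\epsilon+\epsilon\Big(\frac{\delta^7|t|}{N^{13}T}\Big)^{-1/2}=2\delta\epsilon.$$
If $\delta>1$, the integral is at most $4N\epsilon\le4N\delta\epsilon$. In both cases it is $\lesssim\epsilon N^3(T/|t|)^{1/9}$. The usual duality argument and the Hardy–Littlewood–Sobolev inequality now give (3.5).

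Finally, $t\mapsto\|\Pi e^{tJ}\vec w\|_\infty$ is Lipschitz and belongs to $L^{18}$, so it tends to zero. The sum over blocks converges uniformly in $t$ by (3.4). □

We can now carry out the change of time.

**Lemma 3.4.** *There are absolute constants $p_0$ and $C_0$ such that the following holds for $p\ge p_0$. Let $\vec w$ be a solution satisfying $(H_\kappa)$ and $\mu<1$ on $[t_0,t_1)$, and set*
$$\tau(t)=\int_{t_0}^t(1-\mu)\,dt',\qquad\tau_1=\tau(t_1).$$
*Then, as a function of $\tau$, the solution satisfies $\vec w_\tau=J(\vec w+\vec\rho)$, where*
$$\int_0^{\tau_1}\|\vec\rho\|\,d\tau\le\frac{4R}{\sqrt p}\min\{\tau_1,C_0T\}.\tag{3.6}$$
*If $t_1=\tau_1=\infty$, then the solution scatters forward.*

**Proof.** The equation follows from (2.5) with $\vec\rho=(\mu\vec w-\vec g)/(1-\mu)$. Take $p\ge481$. By Theorem 2.2 and (2.4),
$$\|\vec w\|\le2R,\qquad\|\vec\rho\|\le4R\sqrt{\mu/p}\le\frac{4R}{\sqrt p}\min\{1,z^{240}\}.\tag{3.7}$$

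For $\bar\tau<\tau_1$ define
$$X(\bar\tau)=\frac1T\int_0^{\bar\tau}z^{240}\,d\tau.$$
Fix a block, and let $z_\Pi=\gamma^{-1/(p-1)}\|\Pi\vec w\|_\infty$. By (3.4) and Lemma 3.1, $z_\Pi\lesssim N^{-1/2}$. Duhamel's formula gives
$$\Pi\vec w(\tau)=e^{i\tau\omega_\pm}\Pi\vec w(0)+\int_0^\tau e^{i(\tau-\tau')\omega_\pm}\,i\omega_\pm\Pi\vec\rho(\tau')\,d\tau'.$$
By Minkowski's inequality, Lemmas 3.1 and 3.3, and (3.7),
$$T^{-1/18}\|z_\Pi\|_{L^{18}(0,\bar\tau)}\lesssim\frac{N^{1/2}}R\Big(\|\vec w(0)\|+\frac{N^5}T\int_0^{\bar\tau}\|\vec\rho\|\,d\tau\Big)\lesssim N^6\big(1+p^{-1/2}X\big).$$
Combining the two bounds on $z_\Pi$, we get
$$\frac1T\int_0^{\bar\tau}z_\Pi^{240}\,d\tau\lesssim N^{-111}N^{108}\big(1+p^{-1/2}X\big)^{18}.$$

Since $z\le\sum z_\Pi$ and $N\ge2^k$, we may sum over the blocks in $L^{240}$. Hence
$$X\le C_1\big(1+p^{-1/2}X\big)^{18}$$
for an absolute constant $C_1$. Let $C_0=2^{18}C_1$ and $p_0=\max\{481,2C_0^2\}$. The continuous function $X$ starts at zero and cannot take the value $\sqrt p$. Therefore $X\le C_0$, and (3.6) follows from (3.7).

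Suppose now that $t_1=\tau_1=\infty$. The function $u$ is bounded in $H^2$, and $u_\tau$ is bounded in $H^{-1}$. By interpolation, $z$ is uniformly continuous in $\tau$. Since $z\in L^{240}(d\tau)$, it follows that $z\to0$, and then $\mu\to0$ by (2.4).

Thus $dt\le2\,d\tau$ for large times, so $\|u\|_\infty^{240}$ is integrable in $t$. Consequently
$$\|f(u)_x\|_2\le p\|u\|_\infty^{p-1}\|u_x\|_2$$
is integrable in $t$. Duhamel's formula for (2.2) then shows that $e^{-tJ}\vec w(t)$ converges in $\mathscr X$. □

**Proof of Theorem 3.1.** The zero solution satisfies (i), and a ground state satisfies (ii). For any other solution, Lemma 2.1 shows that either $\mu<1$ at all times or $\mu>1$ at all times.

If $\mu<1$, then $(H_0)$ holds and $\|\vec w\|\le2R$, so the solution is global. If $\int_0^\infty(1-\mu)\,dt=\infty$, it scatters by Lemma 3.4. If this integral is finite, then (2.8) and Lemma 2.2 give (ii).

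If $\mu>1$, then $z>1$ at all times by (2.4). By the last statement of Lemma 3.3, the solution cannot scatter. □

**Corollary 3.1.** *Let $p\ge p_0$. For all $\beta<2$ and $|c|<c_*$, every ground state is orbitally unstable, and so is the set $\vec{\mathscr G}$.*

**Proof.** Let $\vec\varphi\in\vec{\mathscr G}$ and $0<\lambda<1$. The datum $\lambda\vec\varphi$ has $L<d$ and $\mu=\lambda^{p-1}<1$. Its solution scatters, so $z\to0$. On the other hand, $z\ge1$ on $\vec{\mathscr G}$ by (2.4). □

## 4. Blow-up

We turn to solutions outside the well. We adapt Levine's concavity method [9], used for (1.2) in [13, 14], together with a low-frequency cutoff as in [10, 11]. The range of speeds is not optimized.

**Theorem 4.1.** *Let $p\ge3$, $\beta<2$ and*
$$c^2\le\frac{p-1}{p+95}\,c_*^2.\tag{4.1}$$
*Suppose $L(\vec u_0)\le d(c)$ and $P(\vec u_0)<0$. Then in each time direction the solution either blows up in finite time or satisfies alternative (ii) of Theorem 3.1.*

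In this section we write $s=\mu-1$. Note that (4.1) is equivalent to $96c^2\le(p-1)\gamma$.

**Lemma 4.1.** *If $(H_\kappa)$ holds and $s>0$, then $\|\vec w\|\ge R$ and*
$$\|h\|_2^2\le\frac{6\min\{s,s^2\}}{p-1}\|\vec w\|^2,\qquad\|\nabla L\|\le\frac{5s}R\|\vec w\|^2.\tag{4.2}$$

**Proof.** Since $K>\|\vec w\|^2\ge I(u)$, inequality (2.1) gives $I(u)\ge R^2$.

Suppose $s\le\frac12$. The second component of $\vec g-\mu\vec w$ is $-\mu h$. Hence (2.7) gives $\|h\|_2^2\le\frac{16s^2}{3(p+1)}\|\vec w\|^2$, and (2.8) gives the bound on $\nabla L$.

Suppose $s\ge\frac12$. By (2.3),
$$s\|\vec w\|^2=\frac{p-1}2\|\vec w\|^2-(p+1)L\ge\frac{p-1}2\|h\|_2^2-\frac{\kappa^2}2R^2.$$
The last term is at most $\frac s4\|\vec w\|^2$ in size, so $\|h\|_2^2\le\frac{5s}{2(p-1)}\|\vec w\|^2$. Also $K\ge R^2$, so (2.10) gives $\|\vec g\|\le K/R$. Thus $\|\nabla L\|\le(2+s)\|\vec w\|^2/R\le5s\|\vec w\|^2/R$. □

Given a time $t_0$ and $\nu>0$, let $\ell$ be the projection of $u(t_0)$ onto the frequencies $|\xi|\le\nu$. For small $\nu$ we have
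$$I(\ell)^{1/2}+2c\|\ell\|_2\le R/20.\tag{4.3}$$
Define
$$U(t)=\partial_x^{-1}(u(t_0)-\ell)+\int_{t_0}^th\,dt',\qquad Y(t)=\langle U,h\rangle .$$
Then $U_t=h$ and $U_x=u-\ell$, so $U$ is continuous in $H^3$ and $C^1$ in $L^2$.

**Lemma 4.2.** *Assume (4.1) and (4.3). On any interval $[t_0,t_1)$ where $(H_\kappa)$ holds and $s>0$,*
$$Y'\ge2\|h\|_2^2+\tfrac14s\|\vec w\|^2.\tag{4.4}$$
*If $t_1=\infty$, then $\int_{t_0}^\infty s\|\vec w\|^2\,dt<\infty$.*

**Proof.** By (2.2),
$$\begin{aligned}Y'&=\|h\|_2^2-\langle u-\ell,\,Mu+2ch-f(u)\rangle\\&=2\|h\|_2^2+s\|\vec w\|^2-2c\langle u,h\rangle+\langle\ell,\,Mu-f(u)+2ch\rangle.\end{aligned}$$
By (4.2) and (4.1),
$$2c\|u\|_2\|h\|_2\le\Big(\frac{24c^2}{(p-1)\gamma}\Big)^{1/2}s\|\vec w\|^2\le\tfrac12s\|\vec w\|^2.$$
The term containing $\ell$ is at most $\frac R{20}\|\nabla L\|\le\frac14s\|\vec w\|^2$ in absolute value. This proves (4.4).

Let $y=\|U\|_2^2$ and $\alpha=(p-1)/48$. By (4.4) and (4.2),
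$$y''=2Y'\ge4(1+\alpha)\|h\|_2^2,$$
and therefore $yy''\ge(1+\alpha)(y')^2$. If $Y>0$ at some time, then from that time on $y^{-\alpha}$ is positive, concave and strictly decreasing. This is impossible on a half-line. So if $t_1=\infty$, then $Y\le0$ throughout, and integrating (4.4) gives the last claim. □

**Proof of Theorem 4.1.** By Lemma 2.1, $(H_0)$ holds and $s>0$ throughout the interval of existence. If $t_+=\infty$, then Lemmas 4.1 and 4.2 show that $s+\|\nabla L\|$ is integrable. Lemma 2.2 then gives alternative (ii). □

**Corollary 4.1.** *Let $p\ge p_0$, assume (4.1), and suppose $E(\vec u_0)+cQ(\vec u_0)<d(c)$. If $P(\vec u_0)\ge0$, the solution scatters in both time directions. If $P(\vec u_0)<0$, it blows up in finite time in both directions.*

The case $c=0$ is the dichotomy below the energy of the standing wave, for arbitrary data in $\mathscr X$.

## 5. Dynamics Above the Threshold

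A general perturbation of a ground state may have action larger than $d(c)$. The next result covers all such perturbations. It also covers data far from the ground states.

**Theorem 5.1.** *For each $\theta\in(0,1)$ there is $p_1(\theta)$ with the following property. Let $p\ge p_1(\theta)$, $\beta<2$ and $c^2\le\theta c_*^2$. For every $\eta>0$ there is $\delta>0$ such that any solution with $L(\vec u_0)<d(c)+\delta$ does one of the following in each time direction.*

*(i) It scatters.*

*(ii) It blows up in finite time.*

*(iii) It exists for all time, and eventually remains within distance $\eta$ of $\vec{\mathscr G}$.*

*The same holds if instead $\vec u_0$ is within distance $\delta$ of $\vec{\mathscr G}$, and in that case the word "eventually" may be omitted.*

We take $p_1\ge p_0$ so large that (4.1) holds. The main point is that a solution cannot leave the ground states and later return. Ground states have $h=0$, and we first show that the linear flow makes $h$ grow at a definite rate.

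**Lemma 5.1.** *There are constants $\Lambda\ge1$ and $b,B>0$, depending only on $\theta$, with the following properties. First, $|\omega_\pm|\le B/T$ on $\{\sigma\le\Lambda\}$. Second, if $I(u)\le4R^2$ and $z\ge\frac12$, then the second component $h_\tau$ of $e^{\tau J}(u,0)$ satisfies*
$$\|1_{\{\sigma\le\Lambda\}}h_\tau\|_2\ge bR\min\{\tau/T,1\},\qquad\tau>0.$$

**Proof.** By (3.2),
$$|\hat h_\tau|=\frac M\vartheta\,|\sin(\tau\xi\vartheta)|\,|\hat u|,\qquad\text{and}\qquad\frac M\vartheta\ge\sqrt{(1-\theta)\gamma}.$$
By Lemma 3.1, $\int|\hat u|\,d\xi\ge2\pi\|u\|_\infty\gtrsim R(\epsilon/\gamma)^{1/2}$. The contribution of a set $A$ to this integral is $\lesssim R\,(\int_AM^{-1}d\xi)^{1/2}$. By (3.1), there are therefore absolute constants $\Lambda\geq1$ and $\varsigma>0$ such that $\{\sigma>\Lambda\}$ and any set $A$ of measure at most $\varsigma\epsilon$ together contribute at most half of the lower bound. The Cauchy–Schwarz inequality then gives
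$$\gamma\int_{\{\sigma\le\Lambda\}\setminus A}|\hat u|^2\,d\xi\gtrsim R^2.\tag{5.1}$$

On $\{\sigma\le\Lambda\}$ we have $|\omega_\pm|\le2|\xi\vartheta|\le3\Lambda^3\xi_1c_*\le B/T$, with $B=3\Lambda^3/(1-\theta)$. For $\alpha\in(0,1)$ let
$$A=\{\xi:\ \sigma\le\Lambda,\ |\sin(\tau\xi\vartheta)|<\alpha\min\{\tau/T,1\}\}.$$
The values of $\xi\vartheta$ on $A$ lie in a set of measure $\lesssim\alpha B/T$, uniformly in $\tau$.

Apply Lemma 3.2 with $N=\Lambda$ and a parameter $\delta_0$. From each resulting interval remove a subinterval of length at most $2\delta_0\epsilon$, so that $|(\xi\vartheta)'|\gtrsim\delta_0^8/(T\epsilon)$ on what remains. It follows that
$$|A|\lesssim(\delta_0+\alpha B\delta_0^{-8})\,\epsilon.$$
Choosing first $\delta_0$ and then $\alpha$ small, we obtain $|A|\le\varsigma\epsilon$. The lemma now follows from (5.1). □

**Lemma 5.2.** *If $p_1(\theta)$ is large enough, there are $\kappa_0>0$ and $C$ with the following property. Let $0<\kappa\le\kappa_0$, and let $\vec w$ be a solution with $L\le(1+\kappa^2/p)d$. If $|1-\mu|\le\kappa$ at two times, then $|1-\mu|\le C\kappa$ at all times between them.*

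**Proof.** It is enough to consider an interval $[t_0,t_1]$ with $|1-\mu|=\kappa$ at the endpoints and $|1-\mu|>\kappa$ inside. Then $(H_\kappa)$ holds on the interval. By (2.4) and Theorem 2.2, at both endpoints we have
$$R/2\le\|\vec w\|\le2R,\qquad z\ge\tfrac12,\qquad\|h\|_2\le\|\nabla L\|\le6\kappa R.\tag{5.2}$$
We claim that
$$\int_{t_0}^{t_1}\|h\|_2\,dt\le C\kappa.\tag{5.3}$$
Given this, (2.6) and a continuity argument show that $K$ and $\|\vec w\|^2$ vary by at most $C\kappa$ on the interval, provided $\kappa_0$ is small. The lemma follows.

Suppose first that $\mu<1$ on the interval. We use the time $\tau$ of Lemma 3.4, and project Duhamel's formula onto $\{\sigma\le\Lambda\}$. On these frequencies $J$ has norm at most $B/T$. Split $\vec w(t_0)=(u(t_0),0)+(0,h(t_0))$. By Lemma 5.1 and (3.6),
$$\|h(t_1)\|_2\ge bR\min\Big\{\frac{\tau_1}T,1\Big\}-\|h(t_0)\|_2-\frac{4BR}{\sqrt p}\min\Big\{\frac{\tau_1}T,C_0\Big\}.$$
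Choose $p_1$ so large that $4B\max\{1,C_0\}/\sqrt{p_1}\le b/2$. Then (5.2) gives $\min\{\tau_1/T,1\}\le24\kappa/b$, and so $\tau_1\le C\kappa$ if $\kappa_0$ is small. Since $\|h\|_2\le6R(1-\mu)$ by (2.8), this proves (5.3).

Now suppose that $\mu>1$. Here we follow the approach of [11] and use the function $Y$ of Section 4. The first component of $\nabla L$ is $u-M^{-1}f(u)$, and $\|f(u(t_0))\|_1\le C$. Hence (5.2) gives
$$\|\ell\|_{H^2}\le C(\nu^{1/2}+\kappa).$$
We may thus fix $\nu$ and $\kappa_0$, independently of the solution, so that (4.3) holds. Then $\|U(t_0)\|_2\le C$.

Let $\Theta=\int_{t_0}^{t_1}s\|\vec w\|^2\,dt$. By (4.2), $\int_{t_0}^{t_1}\|h\|_2\,dt\le5\Theta/R$, so $\|U(t_1)\|_2\le C(1+\Theta)$. By (4.4) and (5.2),
$$\tfrac14\Theta\le Y(t_1)-Y(t_0)\le C\kappa(1+\Theta).$$
For small $\kappa_0$ this gives $\Theta\le C\kappa$, and (5.3) follows. □

**Proof of Theorem 5.1.** Let $C$ be the constant of Lemma 5.2. By Lemma 2.1 we can choose $\kappa\in(0,\kappa_0]$ so that the conditions
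$$L\le(1+\kappa^2/p)d,\qquad|1-\mu|\le C\kappa$$
place the solution within distance $\eta$ of $\vec{\mathscr G}$. Choose $\delta\le\kappa^2d/p$. For a nonzero solution with $L<d+\delta$, let
$$Z=\{t\in[0,t_+):|1-\mu(t)|\le\kappa\}.$$

Suppose $Z$ accumulates at $t_+$. By Lemma 5.2, $|1-\mu|\le C\kappa$ from the first time in $Z$ onward. The solution is then bounded, hence global, and (iii) holds.

Otherwise there is $t_0$ such that either $\mu<1-\kappa$ or $\mu>1+\kappa$ on all of $[t_0,t_+)$. In the first case the solution is bounded, hence global, and $\tau_1=\infty$. It scatters by Lemma 3.4. In the second case $s\|\vec w\|^2\ge\kappa R^2$, so Lemma 4.2 forces $t_+<\infty$.

Finally, $L$ and $\mu$ are Lipschitz near the bounded set $\vec{\mathscr G}$. After decreasing $\delta$, every datum within distance $\delta$ of $\vec{\mathscr G}$ has $L\le(1+\kappa^2/p)d$ and $0\in Z$. This gives the last statement. □

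**Remark 5.1.** Letting $\kappa\to0$ in Lemma 5.2 shows that, under the hypotheses of Theorem 5.1, a solution with $L=d(c)$ which converges to ground states in both time directions is itself a solitary wave.

**Remark 5.2.** All the proofs apply to the good Boussinesq equation (1.2). One takes $\mathscr X=H^1\times L^2$, $\vartheta^2=1+\xi^2$, $q=\xi^2$, $\xi_0=0$ and $c_*=1$. The polynomial in Lemma 3.2 then has degree three, and the stated bound remains valid. For large $p$, Corollary 4.1 with $c=0$ therefore settles the nonsymmetric problem left open in [11].

**Remark 5.3.** Besides the optimal value of $p_0$, two questions remain open. When (4.1) fails, we have shown that solutions with $L<d(c)$ and $P<0$ do not scatter, but not that they blow up. We have also not shown that the trapped solutions of Theorem 5.1 split into a solitary wave and a free wave.
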